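# The Kiem–Li and Fan–Jarvis–Ruan theories agree in all sectors for invertible singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiem and Li constructed a quantum singularity theory by cosection localization. They identified it with the analytic theory of Fan, Jarvis and Ruan on narrow sectors, and left the broad sectors open. We prove that the two theories are isomorphic, in all genera and all sectors, for every invertible polynomial with every admissible group, and for all equivariant deformations of such pairs. For the quintic, the theories are equal once their pairings are normalized alike.

## 1. Introduction

Let $w$ be a nondegenerate quasi-homogeneous polynomial on $\mathbb C^N$ with weights $q=(q_1,\dots,q_N)$. Let $G_w$ be its group of diagonal symmetries, and let $G\subset G_w$ be a subgroup containing $J=\exp(2\pi i q)$.

Fan, Jarvis and Ruan [FJR1, FJR2] attach a cohomological field theory (CohFT) to $(w,G)$ by solving the Witten equation. The main theorem of Kiem and Li [KL, Theorem 4.6] constructs a CohFT on the same state space $\mathcal H$ by cosection localization, and shows that the two agree when all insertions are narrow. The introduction of [KL] states the broad case as an open problem.

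**Previous results.** The narrow comparison is due to Chang, Li and Li [CLL]. Further constructions in broad sectors appear in [CKL, FK]. The broad comparisons with the analytic theory that I know of concern the matrix factorization theory of Polishchuk and Vaintrob:

- Simple singularities are treated in [PV].
- Most invertible polynomials with the *maximal* group $G=G_w$ are treated in [Gu] and [HLSW, HPSV]. The last two papers match all correlators when there is no chain variable of weight $1/2$.

Some small examples with other groups can be computed from the axioms, for instance the Fermat cubic [LSZ]. These results do not cover general groups, nor the motivating example of the quintic with $G=\mu_5$.

**New results.** A nondegenerate polynomial is *invertible* if it has exactly $N$ monomials. Call $(w,G)$ *of invertible type* if some $G$-invariant invertible polynomial has the same weights as $w$. This includes:

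- every invertible $w$ with every admissible $G$;
- every $w$ with all $1/q_j\in\mathbb Z$ and $G=\langle J\rangle$, and so every smooth projective hypersurface.

Write $c^{\rm an}$ and $c^{\rm KL}$ for the classes of the two theories on the moduli stacks $S_{g,\vec\gamma}$ of rigidified $G$-spin curves.

**Theorem A.** *Let $(w,G)$ be of invertible type. There is a linear automorphism $T$ of $\mathcal H$, preserving each sector and equal to the identity on narrow sectors, such that*
$$c^{\rm an}_{g,\vec\gamma}(Tb_1,\dots,Tb_n)=c^{\rm KL}_{g,\vec\gamma}(b_1,\dots,b_n)\quad\text{in }H^*(S_{g,\vec\gamma};\mathbb C)$$
*for all stable $(g,n)$ and all insertions, broad or narrow. In particular the two CohFTs with unit are isomorphic.*

**Corollary B.** *Let $w$ be homogeneous of degree $d\ge3$ in $N\ge3$ variables, with $(d,N)\neq(3,4)$, and let $G=\mu_d$. Then $T$ can be taken to be a scalar on the unique broad sector. Its square is the ratio of the pairings of the two theories.*

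For pairs not of invertible type I do not obtain an isomorphism. I prove the weaker statement that no polynomial invariant of the broad sectors distinguishes the theories (Theorem 5).

**Method.** Gluing broad markings in pairs produces curves whose markings are all narrow. Hence the narrow classes determine all complete contractions of the broad classes. By invariant theory they determine the broad classes themselves, provided certain orbits are closed. We prove closedness from the real structure and from explicit three- and four-point classes, computed on the Kiem–Li side only.

The idea of trading insertions for nodes comes from Argüz, Bousseau, Pandharipande and Zvonkine [ABPZ]. The section $s-\sigma^*$ of §3 is the finite-dimensional Witten map of [FJR2, CLL]; see also [OT]. The use of a circle action after dropping a monomial, in §5, follows an idea of Guéré [Gu].

## 2. Systems of classes

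Cohomology has rational coefficients unless stated otherwise, and $H^*_A(X)=H^*(X,X\setminus A)$. A continuous section $v$ of a complex vector bundle has an Euler class $e(v)$ supported on its zero set.

### State spaces

For $\gamma\in G$ let $B_\gamma\subset\mathbb C^N$ be the fixed space, $N_\gamma$ its dimension, and $w_\gamma=w|_{B_\gamma}$. Call $\gamma$ *narrow* if $N_\gamma=0$, and *broad* otherwise. Put
$$V_\gamma=H^{N_\gamma}_{\{\operatorname{Re}w_\gamma\le0\}}(B_\gamma),\qquad \mathcal H=\bigoplus_{\gamma\in G}V_\gamma^G\otimes\mathbb C .$$
By quasi-homogeneity, $V_\gamma$ is the space $H^{N_\gamma}(B_\gamma,w_\gamma^\infty)$ of [FJR1]. Its dimension is the Milnor number $\mu(w_\gamma)$. We give it parity $N_\gamma$ and use the Koszul sign rule. For narrow $\gamma$ it is $\mathbb Q\cdot1$.

We use the following standard facts [FJR1, §3.1], [Ma].

- For broad $\gamma$, the space $V_\gamma$ is spanned by thimbles, that is, weighted cones over cycles in $w_\gamma^{-1}(-1)$.
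- The cross product identifies the space of a Thom–Sebastiani sum with the tensor product of the spaces.
- Let $\varepsilon$ be diagonal with $w_\gamma\circ\varepsilon=-w_\gamma$. The intersection number $\eta_\varepsilon(b,b')=b\cdot\varepsilon^*b'$ of thimbles is a perfect $G$-invariant pairing. The class $[\Gamma_\varepsilon]\in V_\gamma\otimes V_{\gamma^{-1}}$ of the graph of $\varepsilon$ is, up to sign and transposition, its Casimir tensor.

Let $\mathcal E=G\cdot\exp(\pi i q)$, and fix $\varepsilon_0\in\mathcal E$. Identifying rigidified fibres by $\varepsilon_0$ defines maps $\rho$ that glue two markings of types $\lambda$ and $\lambda^{-1}$, on one curve or on two [FJR2, §2]. Let $\mathcal L=\bigoplus_jL_j$ be the universal spin bundle, and put $D=-\operatorname{rk}R\pi_*\mathcal L$.

**Definition.** A *system* for $(w,G)$ is a collection of $\mathbb Q$-linear maps
$$c_{g,\vec\gamma}:V_{\gamma_1}\otimes\dots\otimes V_{\gamma_n}\to H^{2D+\sum N_{\gamma_l}}(S_{g,\vec\gamma}),\qquad 2g-2+n>0,$$
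extended to disconnected curves by exterior product, with the following properties.

- **(S1)** The maps are equivariant for permutations of the markings and for the group $G^n$ that changes rigidifications.
- **(S2)** For each gluing map, $\rho^*c(\mathbf b)=c(\mathbf b\otimes\Delta_\lambda)$. Here $\Delta_\lambda$ depends only on $\lambda$, and is a nonzero rational multiple of $[\Gamma_\varepsilon]$ for some $\varepsilon\in\mathcal E$.

The freedom in $\Delta_\lambda$ absorbs sign and normalization conventions. The insertions need not be $G$-invariant.

The CohFT is obtained by restricting to invariant insertions and applying $\mathrm{st}_*/\deg\mathrm{st}$, where $\mathrm{st}:S_{g,\vec\gamma}\to\overline M_{g,n}$. The formula of [FJR1] has a further factor $|G|^g$ that is not written in [KL]. We use the same normalization for both theories.

### The analytic input

We use the analytic theory only through the following quoted results.

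- **(A1)** The Poincaré duals of the virtual cycles on the rigidified moduli stacks form a system $c^{\rm an}$ for $(w,G_w)$ [FJR2, §1.2 and Theorem 6.2.1]. Property (S2) is the composition law, together with the axioms for degenerate and disconnected graphs.
- **(A2)** The system of a Thom–Sebastiani sum is the cup product of the pullbacks of the systems of the summands [FJR2, §6.2].
- **(A3)** The system for $G\subset G_w$ is obtained by restriction to $G$-spin curves [FJR1, §4.1].
- **(A4)** Along a path of nondegenerate $G$-invariant polynomials with fixed weights, the classes with invariant insertions are constant under parallel transport [FJR1, Theorem 4.1.8(9)].
- **(A5)** If all markings are narrow, then $c^{\rm an}=c^{\rm KL}$ on the moduli stack of spin curves. See [CLL, Theorem 1.2] and the end of the proof of [KL, Theorem 4.6].

## 3. The Kiem–Li classes form a system

For a covector $\sigma$ on a Hermitian space, let $\sigma^*$ be the dual vector. Then
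$$|s-\sigma^*|^2=|s|^2+|\sigma|^2-2\operatorname{Re}\langle\sigma,s\rangle. \tag{1}$$

**Lemma 1.** *Let $E$ be a vector bundle on $Y$ with a section $s$ and a cosection $\sigma$ such that $\sigma\circ s=0$, as in [KL, Theorem 3.2]. Then $s^!_\sigma$ is the natural map from intersection homology to Borel–Moore homology, followed by cap product with $e(s-\sigma^*)$.*

*Proof.* By (1), the zero set of $s-\sigma^*$ is $\{s=\sigma=0\}$. Let $Z=\{\sigma=0\}$ and let $f:\tilde Y\to Y$ be the normalized blowup along $Z$. Let $t$ be the canonical section of $\mathcal O(\tilde Z)$, where $\tilde Z$ is the exceptional divisor. Put $E'=\ker(f^*E\to\mathcal O(-\tilde Z))$.

Kiem and Li write the Borel–Moore class as $f_*\zeta+\zeta'$, with $\zeta'$ supported on $Z$. They send it to
$$-f_*\big(\zeta\cap e(E',f^*s)\cap e(t)\big)+\zeta'\cap e(s|_Z).$$
On $Z$ we have $\sigma^*=0$. On $\tilde Y$, the section $f^*s$ lies in $E'$, and $-f^*\sigma^*$ is the image of $t$ under a conjugate-linear isomorphism $\mathcal O(\tilde Z)\cong E'^\perp$. Hence
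$$f^*e(s-\sigma^*)=-e(E',f^*s)\cup e(t).$$
The projection formula finishes the proof. ∎

### Presentations and cosections

Consider a family of rigidified spin curves over a smooth proper base $S$, with markings $\Sigma$. Put $B=\prod_lB_{\gamma_l}$ and $W=\boxplus_l w_{\gamma_l}$.

A *presentation* is a complex of vector bundles $[M\xrightarrow{\alpha}F]\cong R\pi_*\mathcal L$, together with a surjective bundle map $\mathrm{ev}:M\to B$ that represents evaluation at $\Sigma$. By partitions of unity, morphisms in the derived category give continuous chain maps, well defined up to homotopy. We allow continuous presentations in this sense.

A continuous fibre-preserving map $\sigma:M\to F^\vee$ is an *admissible cosection* if:

- **(C1)** $\langle\sigma(m),\alpha m\rangle=W(\mathrm{ev}\,m)$ for all $m\in M$.
- **(C2)** If $x\in\ker\alpha=H^0(C,\mathcal L)$ and $\mathrm{ev}\,x=0$, then $\sigma(x)=dw(x)$ in $H^0(\mathcal L^\vee\otimes\omega_C)=H^1(\mathcal L)^\vee\subset F^\vee$.

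Suppose $\alpha x=0$ and $\sigma(x)=0$. Apply (C1) to $x+tm$, divide by $t$, and let $t\to0$. Since $\mathrm{ev}$ is surjective, we get $dW(\mathrm{ev}\,x)=0$, so $\mathrm{ev}\,x=0$. Then (C2) gives $dw(x)=0$, so $x=0$.

By (1), the zeros of $\alpha-\sigma^*$ on $\{\operatorname{Re}W\circ\mathrm{ev}\le0\}$ therefore form exactly the zero section $S$. For $\mathbf b\in H^*_{\{\operatorname{Re}W\le0\}}(B)$, and in particular for $\mathbf b=b_1\times\dots\times b_n$, define
$$c(\mathbf b)=(-1)^D\int_{M/S}\mathrm{ev}^*\mathbf b\cup e(\alpha-\sigma^*). \tag{2}$$
Here $\int_{M/S}:H^*_S(M)\to H^*(S)$ is the inverse of the Thom isomorphism.

**An explicit cosection.** On the universal curve, choose an exact sequence of bundles $0\to\mathcal L\to P\to Q\to0$ with $R^1\pi_*P(-\Sigma)=0$. One obtains it by twisting with a high power of $\omega^{\log}$. Choose also a smooth retraction $r:P\to\mathcal L$. Make both choices separately for each $L_j$. The form $\bar\partial r$ descends to a $(0,1)$-form $\beta$ with values in $\operatorname{Hom}(Q,\mathcal L)$.

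Let $M\subset\pi_*P$ consist of the sections whose values along $\Sigma$ lie in $\mathcal L$, and let $F=\pi_*Q(-\Sigma)$. This is a presentation, and $(r,\beta)$ maps it quasi-isomorphically to the Dolbeault complex of each fibre. Set
$$\langle\sigma(m),f\rangle=\frac1{2\pi i}\int_C dw(rm)\wedge\beta f. \tag{3}$$

The integrand is a logarithmic $(1,0)$-form wedged with a smooth form. It is uniformly integrable near markings and nodes, so $\sigma$ is continuous. Since $\beta\alpha m=\bar\partial(rm)$, Stokes' theorem gives (C1); the residues at the nodes cancel. Condition (C2) is the Dolbeault description of Serre duality. Note that (3) is linear in $w$, and makes sense for degenerate $w$ too.

The cosection of [PV, §4.2] used by Kiem and Li is an algebraic realization of the same trace pairing, and is also admissible. Indeed, (C1) is [KL, (4.2)], and (C2) is the formula from which [PV] deduce the support property.

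**Lemma 2.** *The class (2) is independent of the metric, the admissible cosection and the presentation.*

*Proof.* For a fixed presentation, the metrics and the admissible cosections form convex sets, so homotopy invariance applies.

Next let $(M',F',\mathrm{ev}')\subset(M,F,\mathrm{ev})$ be an inclusion of presentations, and let $\sigma'$ be admissible on $M'$. Split continuously:
$$M=M'\oplus R,\quad F=F'\oplus R,\quad\alpha=\alpha'\oplus1,\quad \mathrm{ev}=\mathrm{ev}'+h.$$
For $0\le t\le1$ put $\mathrm{ev}_t=\mathrm{ev}'+th$ and
$$\sigma_t(m',y)=\Big(\sigma'(m'),\ \int_0^t dW(\mathrm{ev}'m'+\tau hy)\circ h\,d\tau\Big).$$
Each $\mathrm{ev}_t$ is surjective, and $\sigma_t$ is admissible for it. At $t=0$ the Euler class is $e(\alpha'-\sigma'^*)$ times the Thom class of $R$. So the two presentations give the same class.

Finally, take any two presentations. Choose a continuous homotopy equivalence $f$ from the first to the second, and $h:F_1\to B$ with $\mathrm{ev}_2f-\mathrm{ev}_1=h\alpha_1$. Consider
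$$[M_2\oplus F_1\xrightarrow{\alpha_2\oplus1}F_2\oplus F_1],\qquad \mathrm{ev}=\mathrm{ev}_2-h.$$
It contains the second presentation. It contains the first through $m\mapsto(fm,\alpha_1m)$ and $y\mapsto(fy,y)$. ∎

**Proposition 3.** *Formula (2) defines a system, which satisfies the analogues of (A2)–(A4). On invariant insertions it gives the Kiem–Li classes.*

*Proof.* Property (S1) and the analogue of (A3) follow from Lemma 2 and base change. For a Thom–Sebastiani sum, the data (3) form a direct sum, which gives (A2). They depend continuously on $w$, which gives (A4).

For (S2), let $(\tilde M,F,\sigma)$ be the data (3) for the unglued curves. Let $\mathrm{ev}_\pm$ be the evaluations at the two markings to be glued, and put
$$M=\{m\in\tilde M:\mathrm{ev}_-m=\varepsilon_0\,\mathrm{ev}_+m\}.$$
By the normalization sequence, $[M\to F]$ is a presentation for the glued family. The restriction $\sigma|_M$ satisfies (C1), because the two extra terms cancel. It satisfies (C2), because the same integral computes Serre duality on the glued curve.

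The pullback of $[\Gamma_{\varepsilon_0}]$ by $(\mathrm{ev}_+,\mathrm{ev}_-)$ is the Thom class of $M\subset\tilde M$. Gluing increases $D$ by $N_\lambda$. Hence (S2) holds with $\Delta_\lambda=(-1)^{N_\lambda}[\Gamma_{\varepsilon_0}]$.

A broad insertion of Kiem and Li is an invariant primitive class on $Z_\gamma=w_\gamma^{-1}(0)$. We identify it with its image under
$$IH_{N_\gamma}(Z_\gamma)\to H^{\rm BM}_{N_\gamma}(Z_\gamma)=H^{N_\gamma}_{Z_\gamma}(B_\gamma)\to V_\gamma .$$
By the Wang sequence of the Milnor fibration, this identifies their sector with $V_\gamma^G\otimes\mathbb C$. They take the cross product of the insertions, pull it back to $Y=\mathrm{ev}^{-1}(W^{-1}(0))$, and apply $(-1)^Ds^!_\sigma$ with $s=\alpha$. By Lemma 1 the result is Poincaré dual to (2). ∎

From now on $c^{\rm KL}$ denotes this system. We need one local computation.

**Lemma 4.** *Let $\varepsilon$ be diagonal with $w_\gamma\circ\varepsilon=-w_\gamma$. On $B_\gamma\times B_\gamma$ put*
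$$\alpha(y,z)=y-z,\qquad\sigma(y,z)=\int_0^1dw_\gamma(z+\tau(y-z))\,d\tau.$$
*Then $\int(b\times\varepsilon^*b')\cup e(\alpha-\sigma^*)=\eta_\varepsilon(b,b')$ for all $b,b'\in V_\gamma$.*

*Proof.* Represent $b$ and $b'$ by thimbles. On the support of $b\times\varepsilon^*b'$ we have $\langle\sigma,\alpha\rangle=w_\gamma(y)-w_\gamma(z)<0$ away from the origin. By (1), the origin is the only zero there of $\alpha-t\sigma^*$, for $0\le t\le1$. At $t=0$ the integral is the intersection number. ∎

## 4. What the narrow classes determine

In this section $(w,G)$ is arbitrary. For broad $\gamma$ and a character $\chi$ of $G$, let $V_{\mathbf i}$, with $\mathbf i=(\gamma,\chi)$, be the $\chi$-isotypic part of $V_\gamma\otimes\mathbb C$. Put $\mathbf i^\vee=(\gamma^{-1},\chi^{-1})$.

The tensor $\Delta_\gamma$ of a system is a sum of nondegenerate tensors $\Delta_{\mathbf i}\in V_{\mathbf i}\otimes V_{\mathbf i^\vee}$. Changing $\varepsilon\in\mathcal E$ multiplies $\Delta_{\mathbf i}$ by a character value, and transposition replaces $\varepsilon$ by $\varepsilon^{-1}$. So, up to a scalar, $\Delta_{\mathbf i}$ is independent of the system and equals the transpose of $\Delta_{\mathbf i^\vee}$. If $\mathbf i=\mathbf i^\vee$, it is symmetric or skew.

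Let $K$ be the algebraic group over $\mathbb Q$ of families of $G$-equivariant automorphisms of the $V_\gamma$ that are trivial for narrow $\gamma$ and fix every $\Delta_\gamma$. Over $\mathbb C$ it is the product of:

- one $GL(V_{\mathbf i})$ for each pair $\{\mathbf i,\mathbf i^\vee\}$ with $\mathbf i\neq\mathbf i^\vee$;
- one $O(V_{\mathbf i})$ or $Sp(V_{\mathbf i})$ for each $\mathbf i=\mathbf i^\vee$.

In particular $K$ is reductive. It acts by precomposition on the finite-dimensional space
$$X_L=\bigoplus_{2g+n\le L}\ \bigoplus_{\vec\gamma}\operatorname{Hom}\Big(\bigotimes_lV_{\gamma_l},\,H^{2D+\sum N_{\gamma_l}}(S_{g,\vec\gamma})\Big).$$
Every system gives a rational point of $X_L$.

**Theorem 5.** *Let $c,c'$ be systems for $(w,G)$ that agree whenever all markings are narrow, for example $c^{\rm KL}$ and $c^{\rm an}$. There is an automorphism $T_0$, scalar on each $V_{\mathbf i}$ and trivial on narrow sectors, with the following property. For every $L$, each $K$-invariant polynomial on $X_L\otimes\mathbb C$ takes the same value at $c$ and at $c'\circ T_0$. Equivalently, the closures of their $K(\mathbb C)$-orbits meet.*

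*Proof.* Choose a representative $\mathbf i$ of each set $\{\mathbf i,\mathbf i^\vee\}$. Choose $T_0$ so that $(T_0\otimes T_0)\Delta_{\mathbf i}=\Delta'_{\mathbf i}$ for these representatives.

By the first fundamental theorems for $GL$, $O$ and $Sp$ [We], the invariant polynomials are spanned by *complete contractions*. Such a contraction is specified by:

- finitely many stacks $S_v=S_{g_v,\vec\gamma_v}$, with linear functionals $\Phi_v$ on their cohomology;
- a matching of all their broad markings into ordered pairs $e$;
- for each pair $e$, of types $(\lambda_e,\lambda_e^{-1})$, a representative $\mathbf i_e=(\lambda_e,\chi_e)$.

Its value at $c$ is $\bigotimes_v\Phi_v\circ c_{g_v,\vec\gamma_v}$, evaluated with $\Delta_{\mathbf i_e}$ at each pair and $1$ at each narrow marking.

Let $\rho$ be the map on $\prod_vS_v$ that glues all the pairs. The glued curves have only narrow markings. By (S1), (S2) and the hypothesis,
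$$c\Big(\bigotimes_e\Delta_{\lambda_e}\Big)=\rho^*c(1,\dots,1)=\rho^*c'(1,\dots,1)=c'\Big(\bigotimes_e\Delta'_{\lambda_e}\Big)$$
in $\bigotimes_vH^*(S_v)$. Narrow insertions are suppressed at the two ends.

For each $e$, let $G$ act on the rigidification at the first marking of $e$. By (S1), projecting to the appropriate isotypic component replaces $\Delta_{\lambda_e}$ by $\Delta_{\mathbf i_e}$, and $\Delta'_{\lambda_e}$ by $\Delta'_{\mathbf i_e}$. Now apply $\bigotimes_v\Phi_v$. The Koszul signs on the two sides are the same, so the contraction has the same value at $c$ and at $c'\circ T_0$.

The last assertion holds because invariants of a reductive group separate disjoint closed invariant sets. ∎

## 5. Chains and loops

By [KS], after rescaling the variables, an invertible polynomial is a Thom–Sebastiani sum of *chains* and *loops*:
$$x_1^{a_1}x_2+\dots+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N},\qquad x_1^{a_1}x_2+\dots+x_{N-1}^{a_{N-1}}x_N+x_N^{a_N}x_1 .$$
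All $a_j\ge2$, and Fermat monomials are the chains with $N=1$. In this section $w$ is a chain or a loop, and $G=G_w$.

For a loop, the only broad element is $1$.

For a chain, let $G_k=\{\gamma:\gamma_j=1\text{ for }j>k\}$, a subgroup of index $a_{k+1}\cdots a_N$. The broad elements are $1$ and the elements of $A_k=G_k\setminus G_{k-1}$ for $1\le k<N$. The elements of $A_k$ fix exactly $x_{k+1},\dots,x_N$.

**Lemma 6.** *Every $V_{\mathbf i}$ has dimension at most one, with one exception. For a loop with $N$ even, $U=V_1^G$ has dimension two, and $\eta_\varepsilon|_U$ is symmetric and definite.*

*Proof.* The Lefschetz formula on the Milnor fibre gives
$$\operatorname{tr}(h\mid V_1)=(-1)^{N-N_h}\mu(w_h),\qquad h\in G,$$
where $\mu(w_h)=1$ if $N_h=0$.

For a chain and $h\in G_k\setminus G_{k-1}$ (with $G_{-1}=\emptyset$), we have
$$\mu(w_h)=\sum_{l=k}^N(-1)^{l-k}a_{l+1}\cdots a_N.$$
Comparing traces gives $V_1=\sum_{l=0}^N(-1)^l\,\mathbb Q[G/G_l]$ as virtual representations. The $G_l$ increase with $l$, so each multiplicity has the form $1-1+1-\cdots$ and is $0$ or $1$. Every other broad $V_\gamma$ is the space $V_1$ of a shorter chain, and $G$ surjects onto the symmetry group of that chain.

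For a loop, $\mu(w)=\prod a_j=|G|+(-1)^N$. Hence $V_1=\mathbb Q[G]+(-1)^N\mathbb Q$, which gives the dimensions.

Now let $w$ be a loop with $N$ even. Let $\Lambda_1$ and $\Lambda_2$ be the spans of the odd and the even coordinate axes. They lie in $w^{-1}(0)$ and define classes in $U$ fixed by $\varepsilon$. By Lemma 4, their pairings are the local degrees of $\alpha-\sigma^*$ on the products $\Lambda_i\times\Lambda_j$.

On $\Lambda_1\times\Lambda_2$ and $\Lambda_2\times\Lambda_1$, the map $\alpha$ is an isomorphism and $\langle\sigma,\alpha\rangle=0$. So the degree is $1$.

On $\Lambda_1\times\Lambda_1$, the map $\alpha$ takes values in $\Lambda_1$, and $\sigma^*$ takes values in $\Lambda_2$. On the diagonal, $\sigma=\sum_{j\text{ odd}}y_j^{a_j}dx_{j+1}$. So the degree is $\prod_{j\text{ odd}}(-a_j)$. Likewise it is $\prod_{j\text{ even}}(-a_j)$ on $\Lambda_2\times\Lambda_2$.

The Gram matrix is thus symmetric with determinant $\prod a_j-1>0$. ∎

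Let $w$ be a chain, and let $1\le k<N$. For $\gamma,\gamma'\in A_k$, write $\gamma\to\gamma'$ if there are narrow elements $\vec\delta$ and a linear functional $\Phi$ such that
$$(b,b')\longmapsto\Phi\big(c^{\rm KL}_{0,(\gamma,\gamma'^{-1},\vec\delta)}(b,b',1,\dots,1)\big) \tag{4}$$
is a perfect $G$-invariant pairing on $V_\gamma\times V_{\gamma'^{-1}}$.

**Proposition 7.** *Any element of $A_k$ can be reached from any other by a directed path of arrows.*

*Proof.*

**Step 1: three moves.** Define $(Et)_j=a_jt_j+t_{j+1}$, with $t_{N+1}=0$. Then $Eq=(1,\dots,1)$. For the standard basis, $Ee_i=a_ie_i+e_{i-1}$, where $e_0=0$.

Write $\gamma\in A_k$ as $\exp(2\pi i\theta)$, with $0<\theta_j<1$ for $j\le k$ and $\theta_j=0$ for $j>k$. The map $\gamma\mapsto m=E\theta$ identifies $A_k$ with the integer box
$$1\le m_j\le a_j\ \ (j<k),\qquad 1\le m_k\le a_k-1 .$$

For $i\le k$ put $u^{(i)}=E^{-1}e_i$. Then $u^{(i)}_i=1/a_i$, and $u^{(i)}_j=0$ for $j>i$. Solving recursively from the last coordinate shows that
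$$q+p\,u^{(i)}\in(0,1)^N\qquad\text{for integers }0\le p\le a_i-1. \tag{5}$$
So these vectors are the phases of narrow elements.

Consider the following moves $m\mapsto m'$.

| Move | Condition | $m'$ | Phases of $\vec\delta$ |
|---|---|---|---|
| (a) | $m+e_i$ lies in the box | $m+e_i$ | $q+u^{(i)}$ |
| (b) | $2\le i\le k$ and $m_{i-1}\ge2$ | $m-e_{i-1}$ | $q+u^{(i)},\ q+(a_i-1)u^{(i)}$ |
| (c) | $i=k$, $a_k\ge3$, and $m$ is the top corner | $m-(a_k-2)e_k-e_{k-1}$ | $q+u^{(k)},\ q+u^{(k)}$ |

Moves (a) lead from any point to the top corner. Move (c) then makes $m_k=1$; if $a_k=2$, this holds already. Moves (b) lead on to the bottom corner, from which moves (a) reach every point. It therefore suffices to show that each move is an arrow.

**Step 2: the line bundles.** Let $\theta'$ be the phase vector of $\gamma'$. In (b) and (c), write the two narrow phases as $q+u$ and $q+u'$.

On a smooth rational curve with $n$ special points, the coarse line bundle of $L_j$ has degree $(n-2)q_j$ minus the sum of the $j$-th phases [FJR1, Proposition 2.2.8]. Here this degree is $0$ for $j>k$. For $j\le k$ it is $-1-r_j$, where
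$$r=0\ \text{ in (a)},\qquad r=\theta+u+u'-\theta'=e_i\ \text{ in (b) and (c)}.$$
The degrees are integers, so the moduli stack is nonempty. Let $S$ be one of its connected components, and call the markings $p_1,p_2,\dots$.

Let $j>k$. On a singular fibre that separates $p_1$ from $p_2$, the node has trivial monodromy on $L_j$, and both components have degree $0$. On the other singular fibres the monodromy is nontrivial. The degree is then $0$ on the component containing $p_1,p_2$, and $-1$ on the other. Hence on every fibre $H^1(L_j)=0$, and evaluation at either $p_1$ or $p_2$ is an isomorphism $H^0(L_j)\cong\mathbb C$.

Put $w''=w_\gamma$. By the residue theorem, the diagonal matrix $\varepsilon=\mathrm{ev}_2\mathrm{ev}_1^{-1}$ satisfies $w''\circ\varepsilon=-w''$. There are finitely many such matrices, so $\varepsilon$ is constant on $S$.

Next we claim that $H^0(L_k)=0$ on every fibre. This is clear on smooth fibres. On a singular fibre the two degrees are $-\lceil\tau\rceil$ and $-\lceil1+r_k-\tau\rceil$, where $\tau$ is one of
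$$\theta_k+u_k,\qquad\theta_k+u'_k,\qquad q_k+u_k+u'_k .$$
If $i<k$, then $r_k=u_k=u'_k=0$ and $0<\tau<1$. If $i=k$, then $r_k=1$ and $0<\tau<2$. In both cases the two degrees are negative, which proves the claim.

**Step 3: splitting the class.** Put $w'=\sum_{j<k}x_j^{a_j}x_{j+1}$ and
$$w_t=w'+t\,x_k^{a_k}x_{k+1}+w'',\qquad0\le t\le1.$$
Let $\sigma_t$ be the cosection (3) of $w_t$. The function $W$ does not depend on $t$.

Suppose $\alpha x=0$ and $\sigma_t(x)=0$. As before, $\mathrm{ev}\,x=0$ and $dw_t(x)=0$. Step 2 gives $x_j=0$ for $j\ge k$. The equations $\partial_jw_t(x)=0$ for $j=k,k-1,\dots,2$ then give $x_{k-1}=\dots=x_1=0$. So (2) is defined for every $t\in[0,1]$, and is independent of $t$.

At $t=0$ the data split as a direct sum over $j\le k$ and $j>k$. By Lemma 2, we may compute the second summand with the data of Lemma 4 and $\mathrm{ev}(y,z)=(y,\varepsilon z)$. Writing $(M',F',\alpha',\sigma')$ for the first summand, we get
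$$c^{\rm KL}(b,b',1,\dots,1)|_S=\pm\,\eta_\varepsilon(b,b')\,\xi,\qquad \xi=\int_{M'/S}e(\alpha'-\sigma'^*).$$
It remains to show that $\int_S\xi\ne0$, for then we can take $\Phi=\int_S$.

Let a circle act on $L_j$, for $j\le k$, with the nonzero weight $\ell_j=(-a_1)\cdots(-a_{j-1})$. This action preserves $w'$. With an invariant metric, $\alpha'-\sigma'^*$ is therefore equivariant, and $\xi$ has an equivariant lift $\hat\xi$. Restricting to the zero section gives
$$\hat\xi\cdot e_{S^1}(M')=e_{S^1}(F').$$
In case (a) this says that $\xi=1$. In cases (b) and (c) we have $\dim S=1$. With equivariant parameter $z$, we then get
$$\hat\xi=\ell_iz\Big(1-\sum_{j\le k}\frac{c_1(R\pi_*L_j)}{\ell_jz}\Big),\qquad\text{so}\qquad \xi=-\sum_{j\le k}\frac{\ell_i}{\ell_j}\,c_1(R\pi_*L_j). \tag{6}$$

**Step 4: the degrees.** Let $B_2(t)=t^2-t+\frac16$ and $f(t)=\frac12B_2(\{t\})$, where $\{t\}$ is the fractional part. By Chiodo's formula [Ch, Theorem 1.1.1], $c_1(R\pi_*L_j)$ is $d_j$ times the pullback of the point class of $\overline M_{0,4}$. Here $d_j$ equals $f(q_j)$, minus the values of $f$ at the four marking phases, plus its values at the three node phases. Omitting the index $j$,
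$$\begin{aligned}d={}&f(q)-f(\theta)-f(\theta+u+u')-f(q+u)-f(q+u')\\&+f(\theta+u)+f(\theta+u')+f(q+u+u').\end{aligned}$$

On $[-1,2]$ we have $f=\frac12B_2-\varphi$, where $\varphi$ is the distance to $[0,1]$. The calculations below show that all the arguments lie in $[-1,2]$. The quadratic parts cancel, and (5) gives
$$d_j=\varphi(\theta_j+u_j+u'_j)-\varphi(\theta_j+u_j)-\varphi(\theta_j+u'_j)-\varphi(q_j+u_j+u'_j).$$
For $j\neq i$ the first three terms vanish. Indeed, $u_j$ and $u'_j$ have the same sign, and both $\theta_j$ and $\theta_j+u_j+u_j'=\theta_j'$ lie in $(0,1)$.

*Case (c).* The last term vanishes by (5). Since $\theta_k=1-1/a_k$, we get $d_k=1/a_k$, and $d_j=0$ for $j\ne k$.

*Case (b).* The vector $q+u+u'=q+a_iu^{(i)}$ has $i$-th entry $1+q_i$ and $(i-1)$-st entry $-q_i/a_{i-1}$. Its other entries lie in $(0,1)$. Hence $d_j=0$ for $j\neq i,i-1$, and
$$d_{i-1}=-\frac{q_i}{a_{i-1}},\qquad d_i=\theta_i-\Big(\theta_i+\frac1{a_i}-1\Big)_+-\Big(\theta_i-\frac1{a_i}\Big)_+-q_i ,$$
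where $t_+=\max(t,0)$. Since $\ell_i/\ell_{i-1}=-a_{i-1}$,
$$\sum_j\frac{\ell_i}{\ell_j}d_j=\min\Big(\theta_i,\frac1{a_i}\Big)-\Big(\theta_i+\frac1{a_i}-1\Big)_+ .$$
This is positive, because both $\theta_i$ and $1/a_i$ lie in $(0,1)$.

In both cases (6) gives $\int_S\xi\neq0$. ∎

## 6. Proofs of the main results

**Theorem 8.** *Let $w$ be a chain or a loop, and let $G=G_w$. Let $c'$ be any system that agrees with $c^{\rm KL}$ when all markings are narrow. Then $c'\circ T=c^{\rm KL}$ for some family $T$ of $G$-equivariant automorphisms of the spaces $V_\gamma\otimes\mathbb C$ that is trivial on narrow sectors.*

*Proof.* Fix $L\ge4$, and let $c$ be either $c^{\rm KL}$ or $c'$. We first show that the $K(\mathbb C)$-orbit of $c$ in $X_L\otimes\mathbb C$ is closed.

Suppose it is not. Since $c$ is a real point, the Hilbert–Mumford criterion over $\mathbb R$ applies [Bi], [Ke, §4]. It gives a nontrivial one-parameter subgroup $\nu:\mathbb G_m\to K$, *defined over $\mathbb R$*, such that $\lim_{t\to0}c\circ\nu(t)$ exists.

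On the exceptional space $U$ of Lemma 6, $\nu$ preserves a definite real form, so it acts trivially. Every other nonzero $V_{(\gamma,\chi)}$ is a line, on which $\nu$ has some weight $n(\gamma,\chi)$. Because $\nu$ is real and fixes $\Delta_\gamma$,
$$n(\gamma^{-1},\chi)=n(\gamma^{-1},\chi^{-1})=-n(\gamma,\chi). \tag{7}$$
In particular $n(1,\chi)=0$. For a loop, this already shows that $\nu$ is trivial.

For a chain, take an arrow $\gamma\to\gamma'$ in $A_k$ and a character $\chi$ occurring in $V_\gamma$. Restrict (4) to $V_{(\gamma,\chi)}\otimes V_{(\gamma',\chi)^\vee}$. After choosing bases, this defines a linear coordinate on $X_L\otimes\mathbb C$ that is nonzero at $c^{\rm KL}$.

By Proposition 7, the arrow lies on a directed cycle. The product of these coordinates around the cycle is $K$-invariant and nonzero at $c^{\rm KL}$. By Theorem 5 it is nonzero at $c'\circ T_0$. So each of the coordinates is nonzero at $c'$ as well.

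The existence of the limit now forces $n(\gamma,\chi)-n(\gamma',\chi)\ge0$ for every arrow. By Proposition 7, $n(\cdot,\chi)$ is constant on $A_k$. Since $A_k$ is closed under inversion, (7) shows that the constant is zero. Thus $\nu$ is trivial, a contradiction.

Both orbits are therefore closed. The orbit of $c'\circ T_0$ is closed too, because $T_0$ commutes with $K$. By Theorem 5, the set
$$K_L=\{h\in K(\mathbb C):\ c'\circ T_0h=c^{\rm KL}\text{ in }X_L\otimes\mathbb C\}$$
is nonempty. The sets $K_L$ are Zariski closed and decrease with $L$, so they stabilize. Take $h$ in their intersection and put $T=T_0h$. ∎

**Proof of Theorem A.** First let $w$ be a sum of chains and loops, with $G=G_w$. By (A1) and (A5), Theorem 8 applies to the analytic system of each summand. Let $T$ be the tensor product of the resulting maps. These maps preserve sectors, hence parity. So (A2) and Proposition 3 give $c^{\rm an}\circ T=c^{\rm KL}$ on all insertions, invariant or not.

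By (A3) and Proposition 3, this identity restricts to every admissible $G\subset G_w$. Since $T$ is $G_w$-equivariant, it preserves $\mathcal H$. It is the identity on narrow sectors.

In general, the nondegenerate $G$-invariant polynomials with weights $q$ form a Zariski open subset of a vector space. So $w$ is joined by a path to a sum of chains and loops. Transport $T$ along this path, using (A4) and Proposition 3.

Pushing forward to $\overline M_{g,n}$ identifies the CohFT classes. The unit $\mathbf 1$ is narrow, so $T$ fixes it. In each theory the pairing is $\Omega_{0,3}(\cdot,\cdot,\mathbf 1)$, so $T$ matches the pairings. ∎

**Proof of Corollary B.** The only broad sector $\mathcal H_1$ is the primitive middle cohomology of the hypersurface $\{w=0\}\subset\mathbb P^{N-1}$. Under the stated conditions, the monodromy of the family of smooth hypersurfaces is Zariski dense in the full orthogonal or symplectic group $I$ of the intersection form [De, §4.4], [Be].

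By Proposition 3, monodromy fixes the classes $c^{\rm KL}$ on $\mathcal H$. Hence so does $I$. The pairings of both theories on $\mathcal H_1$ are nondegenerate and monodromy invariant, so they are nonzero multiples of the intersection form. Thus $T|_{\mathcal H_1}=\kappa h$ with $h\in I$, where $\kappa^2$ is the ratio of the pairings. Since $c^{\rm KL}\circ h^{-1}=c^{\rm KL}$, we may replace $T$ by $Th^{-1}$. ∎
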